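\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\Zp}{\mathbb Z[\frac1p]}
\newcommand{\CI}{\mathcal I}
\newcommand{\CD}{\mathcal D}
\newcommand{\CT}{\mathcal T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sY}{\mathscr Y}
\newcommand{\fka}{\mathfrak a}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title{Newton decomposition of the cocenter at an arbitrary level}
\author{Claude}
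\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive $p$-adic group. He proved that the cocenter at level $K$ decomposes according to Newton points when $K$ is a congruence subgroup of an Iwahori subgroup. We determine all the levels at which the complex cocenter decomposes: they are the open compact subgroups $K$ for which the irreducible representations with $K$-fixed vectors form a union of Bernstein components. Over $\Zp$ we obtain the decomposition for every Moy--Prasad subgroup of positive depth.

The proofs rest on two further results. One is a formula for the Newton projectors on Hochschild homology in all degrees, which settles two conjectures of Crisp. The other is the freeness of the integral cocenter, over a local field of any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Characters and orbital integrals of a $p$-adic group are linear forms on the same module, the cocenter of its Hecke algebra. This module can be cut up according to conjugacy classes or according to levels. Many finiteness theorems of harmonic analysis express a compatibility between the two.

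Let $F$ be a nonarchimedean local field of residual characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive group. For a commutative $\Zp$-algebra $R$, let $H_R$ be the Hecke algebra of $G$ and $\bar H_R=H_R/[H_R,H_R]$. We omit $R$ when $R=\Zp$. For an open compact subgroup $K$, let $H_R(G,K)$ be the subalgebra of $K$-biinvariant elements and $\bar H_R(G,K)$ its image in $\bar H_R$.

In \cite{He1}, He partitioned $G$ into open, conjugation-stable Newton strata $G(v)$, indexed by dominant rational coweights, and deduced that $\bar H_R=\bigoplus_v\bar H_R(v)$. The projector $\pr_v$ restricts a function to $G(v)$, an operation which destroys $K$-biinvariance. Nevertheless, the main theorem \cite[Theorem C]{He1} gives the following two properties when $K=\CI_n$ is a congruence subgroup of an Iwahori subgroup.
\begin{itemize}
\item[(N1)] $\bar H_R(G,K)=\bigoplus_v\bigl(\bar H_R(G,K)\cap\bar H_R(v)\bigr)$.
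\item[(N2)] The $v$-th summand is spanned by $K$-biinvariant functions supported in a compact subset of $G(v)$ which does not depend on $K$.
\end{itemize}
The later applications \cite{CH,He3} use the same levels $\CI_n$. We say that a submodule \emph{has a Newton decomposition} if it is stable under every $\pr_v$, as in (N1). The purpose of this paper is to find out at which levels this happens.

\subsection{} Over $\BC$ we give a complete answer. The Hochschild homology groups $\HH_n(H_R)$, of which $\bar H_R$ is the zeroth, are also graded by Newton points, and the answer covers them too.

\begin{theoremA}[see Theorem \ref{iff}]\label{A}
For any open compact subgroup $K$ of $G$, the following are equivalent.

(1) $\bar H_\BC(G,K)$ has a Newton decomposition.

(2) For all $n$, the map $\HH_n(H_\BC(G,K))\to\HH_n(H_\BC)$ is injective and its image has a Newton decomposition.

(3) The irreducible representations with a nonzero $K$-fixed vector form a union of Bernstein components.
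\end{theoremA}

In particular, (N1) fails for some arbitrarily small pro-$p$ subgroups of $GL_2(F)$; see \S\ref{examples}. Condition (3) says that the trivial representation of $K$ is a type in the sense of \cite{BuK}. Sufficient conditions for it go back to Bernstein \cite[\S3]{BD}; see also \cite{BS,BG}.

\subsection{} With integral coefficients we treat all Moy--Prasad subgroups of positive depth, for example the principal congruence subgroups of a hyperspecial subgroup. Fix an alcove $\fka$ of the building.

\begin{theoremA}[see Theorems \ref{integral} and \ref{deep}]\label{B}
Let $R$ be any commutative $\Zp$-algebra, and let $K=G_{x,r}$ with $x\in\bar\fka$ and $r>0$.

(1) Property (N1) holds, and each summand is a finitely generated $R$-module.

(2) Property (N2) holds for $r\ge r_0$, where $r_0$ depends only on $G$.
\end{theoremA}

Part (1) is proved for every open pro-$p$ subgroup which has Iwahori decompositions. We keep (N1) and (N2) apart because (N1) is a property of the submodule $\bar H_R(G,K)$, while (N2) is not. In \S\ref{notN2} we give a level at which (N1) holds and (N2) fails.

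\subsection{} Our main tool expresses $\pr_v$ through functors on representations. For a parabolic subgroup $P=MN$, let $\bar i_P$ and $\bar r_P$ be the maps on Hochschild homology induced by parabolic induction and by the Jacquet functor. Call $R$ \emph{banal} if it is noetherian of finite global dimension and every prime dividing the pro-order of an open compact subgroup of $G$ is invertible in $R$. Fields of characteristic zero are banal.

\begin{theoremA}[see Theorem \ref{formula} and Corollary \ref{formula0}]\label{C}
Let $P=MN$ be the parabolic subgroup attached to $v$. Then
$$\pr_v=\bar i_P\circ\pr^M_v\circ\bar r_P\quad\text{on }\HH_n(H_R),$$
for all $n$ if $R$ is banal, and for all $R$ if $n=0$.
\end{theoremA}

For $R=\BC$ and $n=0$ this is dual to Casselman's theorem on characters \cite{Ca}, and the sum over $v$ is Clozel's formula \cite{Cl}. Dat \cite{Da1} deduced from that formula that restriction to the compact elements commutes with the central idempotents on $\bar H_\BC$; see also \cite{BK}. Crisp conjectured that Clozel's formula and Dat's theorem both extend to higher Hochschild and cyclic homology, and proved this for $SL_2$ \cite[\S3]{Cr}. We prove both conjectures for every $G$ (Corollary \ref{clozel} and Theorem \ref{central}). We do not use Solleveld's spectral computation of $\HH_*(H_\BC)$ \cite{So}.

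In degree zero, He \cite{He2} constructed a map $\bar H(M;v)\to\bar H(G;v)$ by hand, and noted that it was unclear whether the functorial map respects Newton components. Theorem \ref{C} shows that it does so on the components in question.

\subsection{} To descend from $\BC$ to $\Zp$ we need the following.

\begin{theoremA}[see Theorem \ref{free}]\label{D}
The $\Zp$-module $\bar H$ is free, whatever the characteristic of $F$.
\end{theoremA}

In characteristic zero this is known; see \cite{Vi2} and the introduction of \cite{He2}. The injectivity of $\bar H\to\bar H_\BC$ is also stated in the arXiv version of \cite[\S2]{CH}. The argument given there uses only flatness, which does not exclude torsion, so we do not rely on it. Our proof combines Brauer characters with the finiteness theorem of Dat, Helm, Kurinczuk and Moss \cite{DHKM} and a separation lemma from \cite{He3}.

\subsection{} We outline the proof of Theorem \ref{C}. On the positive elements of $M$, in the sense of Bushnell and Kutzko \cite{BuK}, there is a homomorphism from a Hecke algebra of $M$ to one of $G$. As observed in \cite{He2}, the elements of $M(v)$ need not be positive. We therefore replace the positive subalgebra by a category whose objects are points of the building of $M$ and whose morphisms move forward in a cone around $v$. By convexity, such categories carry every homology class with Newton point $v$. The Bushnell--Kutzko functor differs from parabolic induction by a nilpotent functor, which contributes nothing by d\'evissage. The use of the metric of the building in questions of this kind goes back to Barbasch and Moy \cite{BM}.

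We leave three things open. We consider ordinary conjugation only, whereas \cite{He1} allows twists. We do not prove Theorem \ref{C} in positive degrees for non-banal $R$. Finally, we do not decide (N2) for $r<r_0$, and our compact sets may be larger than those obtained in \cite{He1} for $\CI_n$.

\section{Preliminaries}

\subsection{} Fix a maximal split torus $A$, with Weyl group $W_0$. Let $\sA$ be its apartment in the extended building $\sB$. It is an affine space under $V=X_*(A)\otimes\BR$, which we equip with a $W_0$-invariant inner product and a closed dominant chamber $V_+$. Unless we say otherwise, parabolic subgroups $P=MN$ and their Levi factors $M$ contain $A$. We write $\bar P=M\bar N$ for the opposite subgroup and $\sB_M=M\cdot\sA$ for the extended building of $M$.

For $v\in V$, let $P_v=M_vN_v$ be the stabilizer of the point at infinity in the direction $v$ (and $P_0=G$). Our signs are such that $N_v$ corresponds to the roots $a$ with $a(v)>0$. The intersection of $G_{x,r}$ with the root subgroup of $a$ then grows with $a(x)$. We call $v$ \emph{central} if $M_v=G$.

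For subgroups $K$ and $L$ we put $K_L=K\cap L$. An open compact subgroup $K$ is \emph{decomposed} with respect to $(P,\bar P)$ if $K=K_{\bar N}K_MK_N$. This holds for $G_{x,r}$ if $x\in\sB_M$ and $r>0$.

\subsection{} Let $\vec d(x,y)\in V_+$ be the vector distance in $\sB$. Each $g\in G$ fixes a point or translates a geodesic line \cite{Br}. Hence
$$\nu(g)=\lim_{k\to\infty}\vec d(x,g^kx)/k$$
exists and is independent of $x$. Formula (a) in the proof of \cite[Theorem 2.1]{He1} shows that $\nu(g)$ is the Newton point of the stratum containing $g$. So $\nu$ takes rational values and is locally constant \cite[Theorem A]{He1}. Put $G(v)=\nu^{-1}(v)$. Then $G(0)$ is the set of compact elements. We define $\nu_M$ and $M(v)$ in the same way.

The strata of \cite{He1} also record the Kottwitz invariant. If $K$ lies in a parahoric subgroup, the algebra $H_R(G,K)$ is already graded by that invariant. So Theorem \ref{B} holds for the finer strata as well.

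\begin{lemma}\label{strata}
(1) For any $P=MN$, $m\in M$ and $u\in N$, the vector $\nu(mu)$ is the dominant element of $W_0\,\nu_M(m)$.

(2) Let $v\in V_+$, $P=P_v$ and $Y=M(v)N$. Conjugation gives homeomorphisms $N\times M(v)\to Y$ and $G\times^PY\to G(v)$. The first one preserves measures.
\end{lemma}

\begin{proof}
(1) The element $m$ is a limit of conjugates of $mu$, so $\nu(mu)=\nu(m)$. Now compute $\nu(m)$ in $\sB_M$.

(2) We may assume $v\ne0$. A power of $m\in M(v)$ is the product of a compact element and a central element of $M$ which translates in the direction $v$. So the eigenvalues of $\mathrm{Ad}(m^{-1})$ on $\mathrm{Lie}\,N$ have absolute value less than $1$. Filtering $N$ by vector groups, we see that $u\mapsto m^{-1}umu^{-1}$ is a homeomorphism of $N$ with Jacobian $1$, and that its inverse is continuous in $m$. This gives the first map.

After conjugation, an element of $G(v)$ translates a line of $\sA$ by $v$. It fixes both ends of the line, so it lies in $P\cap\bar P=M$, and then in $M(v)$. Thus the second map is onto. The attracting point at infinity of each element of $Y$ is the point in the direction $v$, whose stabilizer is $P$. Thus the map is injective. It is proper because $G/P$ is compact.
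\end{proof}

\subsection{}\label{hoch} For a closed subgroup $Q$ of $G$, we regard $H_R(Q)$ as the convolution algebra of smooth compactly supported $R$-valued measures. A left Haar measure giving an open pro-$p$ subgroup volume $1$ identifies these with functions. For an open subset $Y$ of $Q$, let $H_R(Y)$ consist of the measures supported in $Y$. We write $e_K$ for the Haar measure of mass $1$ on a compact subgroup $K$, when it is $R$-valued.

The Hochschild complex has terms $C_n(G)=H_R^{\otimes(n+1)}=H_R(G^{n+1})$. Let $C_n(G;v)$ be the part supported where $g_0\cdots g_n\in G(v)$. These are subcomplexes, so
$$\HH_*(G):=\HH_*(H_R)=\bigoplus_v\HH_*(G;v).$$
We write $\pr_v$ for the projectors, and $\pr_v^M$ for those of $M$.

The group $\HH_*(G)$ is also the Hochschild homology of the category of finitely generated projective objects in the category $\Rep_R(G)$ of smooth representations. Here $eH_Re'$ maps $H_Re$ to $H_Re'$ by right multiplication. We use the following form of Keller's invariance theorem \cite{Ke}; see also \cite[\S2]{Cr}.

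(a) Let $\CD$ be a small $R$-linear category with flat morphism modules. Let $\Phi:\CD\to\Rep_R(G)$ be a linear functor whose values have finite resolutions by finitely generated projectives. Then $\Phi$ induces a map $\Phi_*:\HH_*(\CD)\to\HH_*(G)$. This map is compatible with composition and additive in short exact sequences of functors. The same holds for cyclic homology.

\subsection{}\label{functors} Let $i_P$ and $r_P$ be unnormalized parabolic induction and the unnormalized Jacquet functor. We need two consequences of second adjointness \cite[Corollaries 1.3--1.5]{DHKM}, \cite{Da2}. Over $\BC$ they are due to Bernstein.

(a) The functors $i_P$ and $r_P$ preserve finitely generated projectives.

(b) If $R$ is noetherian, subrepresentations of finitely generated representations are finitely generated.

Statement (a) passes from $\Zp$ to any $R$ by base change. It provides the maps $\bar i_P$ and $\bar r_P$. They are transitive and commute with extension of scalars.

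If $R$ is banal, the categories of smooth representations of the open compact subgroups have bounded global dimension. Tensoring with the cellular chain complex of $\sB$ shows that $\Rep_R(G)$ has finite global dimension. With (b), this gives:

(c) If $R$ is banal, every finitely generated representation has a finite resolution by finitely generated projectives.

Let $H_N$ be the module of coinvariants of $H_R$ under right multiplication by $N$. The functor $i'_P=H_N\otimes_{H_R(M)}(-)$ is $i_P$ preceded by a twist by a modulus character. That character is constant on $M(v)$, so $\bar i'_P$ and $\bar i_P$ differ by a unit on $\HH_*(M;v)$. The next lemma is a form of Bernstein's generalized Jacquet lemma.

\begin{lemma}\label{jacquet}
If $K$ is an open pro-$p$ subgroup decomposed with respect to $(P,\bar P)$, then the projection $H_Re_K\to H_Ne_{K_M}$ is surjective.
\end{lemma}

\begin{proof}
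Choose $t$ central in $M$ such that, for $K^k=t^kKt^{-k}$, the groups $K^k_{\bar N}$ decrease to $1$. The modules $H_Re_{K^k}$ and $H_Re_{K^k_{\bar N}}e_{K_M}$ have the same image in $H_N$. These images increase and exhaust $H_Ne_{K_M}$, which is finitely generated by (a). So one of them is all of $H_Ne_{K_M}$. Now multiply on the right by $t^k$.
\end{proof}

\section{Newton components and the Jacquet functor}

\subsection{} In this section $R$ is arbitrary.

\begin{theorem}\label{res}
Let $v\in V_+$.

(1) For any $P=MN$, the map $\bar r_P$ sends $\HH_*(G;v)$ into the sum of the $\HH_*(M;u)$ with $u\in W_0v$.

(2) If $P=P_v$, then $\pr_v^M\circ\bar r_P:\HH_*(G;v)\to\HH_*(M;v)$ is an isomorphism.
\end{theorem}

\subsection{}\label{nistor} We first recall the chain map inducing $\bar r_P$. It is due to Nistor \cite{Ni}, and Crisp \cite[\S3]{Cr} identified it with the Jacquet functor. For $R=\BC$, part (1) of the theorem is contained in their work.

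Take an open compact subgroup $K_0$ with $G=PK_0$, and a compact set $X\subset K_0$ such that $P\times X\to G$ is a homeomorphism. The Haar measure of $G$ is the product of a left Haar measure on $P$ and a measure $dx$ on $X$. As a left $P$-module, $H_R=H_R(P)\otimes C^\infty(X)$. Right convolution by $f$ has the matrix whose $(x,x')$-entry is $y\mapsto f(x^{-1}yx')$. Taking the generalized matrix trace, we find that restriction from $G$ to $P$ induces
$$(\rho f)(y_0,\dots,y_n)=\int_{X^{n+1}}f(x_n^{-1}y_0x_0,\ x_0^{-1}y_1x_1,\ \dots,\ x_{n-1}^{-1}y_nx_n)\,dx_0\cdots dx_n.$$
The map $\bar r_P$ is induced by $\rho$ followed by the push-forward from $P^{n+1}$ to $M^{n+1}$.

\subsection{}\label{homog} We also use the description of Hochschild homology as group homology \cite{BB}. Let $Q\subset S$ be closed subgroups of $G$, and let $Y\subset Q$ be open, closed and stable under conjugation. Let $Q$ act on $Y\times S^{n+1}$ by $q(y;s_0,\dots,s_n)=(qyq^{-1};qs_0,\dots,qs_n)$. Let $C_n(Y,S)$ consist of the invariant locally constant functions with compact support modulo $Q$. The $i$-th face map integrates out $s_i$ against a left Haar measure.

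(a) Integration along orbits identifies $C_*(Y,S)$ with the $Q$-coinvariants of the bar resolution $H_R(Y)\otimes H_R(S)^{\otimes(*+1)}$. This is a projective resolution of $H_R(Y)$, on which $Q$ acts by conjugation.

(b) If $S=Q$, the coordinates $(s_n^{-1}ys_0,\ s_0^{-1}s_1,\ \dots,\ s_{n-1}^{-1}s_n)$ identify $C_*(Y,Q)$ with the part of the Hochschild complex of $H_R(Q)$ lying over $Y$.

\subsection{Proof of Theorem \ref{res}} The product of the arguments of $f$ in \S\ref{nistor} is conjugate to $y_0\cdots y_n$. So (1) follows from Lemma \ref{strata}(1).

For (2), put $Y=M(v)N\subset P$. In the coordinates of \S\ref{homog}(b), our map is the composite
$$C_*(G(v),G)\longrightarrow C_*(Y,G)\longrightarrow C_*(Y,P)\longrightarrow C_*(M(v),M).$$
The first arrow is restriction of functions. It is bijective because $G(v)=G\times^PY$. The second integrates each $s_i\in G=P\times X$ over $X$. It comes from a map between two projective resolutions of $H_R(Y)$, so it is a quasi-isomorphism.

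The third arrow is push-forward. Taking $N$-coinvariants is exact and preserves projectives. By Lemma \ref{strata}(2), push-forward identifies $H_R(Y)_N$ with $H_R(M(v))$. So the third arrow comes from a map between two projective resolutions of the $M$-module $H_R(M(v))$, and it is a quasi-isomorphism too. \qed

\section{Newton components and parabolic induction}

\subsection{} In this section $R$ is banal. It is then banal for all Levi subgroups. Fix $v\in V_+$ and write $P=MN$ for $P_v$.

\begin{theorem}\label{formula}
We have $\pr_v=\bar i_P\circ\pr^M_v\circ\bar r_P$ on $\HH_*(G)$.
\end{theorem}

Most of the work goes into the following inclusion.

\begin{proposition}\label{ind}
We have $\bar i_P(\HH_*(M;v))\subset\HH_*(G;v)$.
\end{proposition}

Both statements are trivial for central $v$, so we assume $v\ne0$.

\subsection{}\label{order} Since $v$ is central in $M$, there is an $M$-equivariant metric splitting $\sB_M=\BR\times\sY$ whose first factor has direction $v$. The space $\sY$ is CAT(0). Write $x=(h(x),\bar x)$. An element of $M(v)$ adds $|v|$ to $h$ and fixes a point of $\sY$. For a constant $c>0$, put
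$$\gamma(x,y)=h(y)-h(x)-c\,d(\bar x,\bar y),$$
and write $x\preceq y$ if $\gamma(x,y)\ge0$. We have $\gamma(x,z)\ge\gamma(x,y)+\gamma(y,z)$, so $\preceq$ is an $M$-invariant partial order.

For $r>0$, to be chosen later, put $K_x=G_{x,r}$ and write its decomposition as $K_x=\bar N_xM_xN_x$. Any two points of $\sB_M$ lie in an $M$-conjugate of $\sA$. We fix $c$ so large that, for some $\eta>0$, the relation $x\preceq y$ in $\sA$ implies $a(y-x)\ge\eta\,(h(y)-h(x))$ for every root $a$ of $N$. Then:

(a) If $x\preceq y$, then $N_x\subset N_y$ and $\bar N_x\supset\bar N_y$.

(b) Given $x$, $r$ and a compact subgroup $N'\subset N$, we have $N'\subset N_y$ whenever $x\preceq y$ and $h(y)-h(x)$ is large enough.

\subsection{} We attach labels in $\sB_M$ to Hochschild chains. Let $\tilde C_n$ be the direct sum, over $(x_0,\dots,x_n)\in\sB_M^{n+1}$, of the modules of chains in $C_n(M;v)$ supported where
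$$\gamma(x_n,m_0x_0)>0\quad\text{and}\quad x_{i-1}\preceq m_ix_i\quad(1\le i\le n).$$
The $i$-th face map is the usual one, and it erases the label $x_i$.

\begin{lemma}\label{labels}
Forgetting the labels is a quasi-isomorphism $\tilde C_*\to C_*(M;v)$.
\end{lemma}

\begin{proof}
For $m\in M(v)$, let $\Delta(m)$ be the simplicial set whose $n$-simplices are the tuples
$$y_0\preceq y_1\preceq\dots\preceq y_n\quad\text{with}\quad\gamma(y_n,my_0)>0.$$
We first show that $\Delta(m)$ is acyclic. Let $o\in\sY$ be fixed by $m$. Then $(0,o)$ is a vertex, so $\Delta(m)$ is nonempty. Take a finite subcomplex, and a number $L$ with $L\ge h(y)+c\,d(\bar y,o)$ for all its vertices $y$. For $t\in[0,1]$ put
$$f_t(y)=\bigl((1-t)h(y)+tL,\ (1-t)\bar y+to\bigr),$$
the second coordinate being taken on the geodesic from $\bar y$ to $o$. Convexity of the metric gives
$$\gamma(f_ty,f_ty')\ge(1-t)\gamma(y,y'),\qquad\gamma(f_ty,mf_ty')\ge(1-t)\gamma(y,my')+t|v|.$$
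By the choice of $L$, we have $f_ty\preceq f_{t'}y$ for $t\le t'$. On the simplices of our subcomplex, $\gamma(f_ty_n,mf_ty_0)$ has a positive lower bound independent of $t$. So, if $t'-t\ge0$ is less than a suitable constant, all the tuples
$$(f_ty_0,\dots,f_ty_i,f_{t'}y_i,\dots,f_{t'}y_n)$$
are simplices of $\Delta(m)$, and $f_t$ is homotopic to $f_{t'}$. As $f_0$ is the inclusion and $f_1$ is constant, $\Delta(m)$ is acyclic.

Now give $\sB_M$ the discrete topology. Let $E_n$ be the module of smooth compactly supported measures on
$$\{(m;(s_0,x_0),\dots,(s_n,x_n))\in M(v)\times(M\times\sB_M)^{n+1};\ (s_0x_0,\dots,s_nx_n)\in\Delta(m)\}.$$
This set is open, closed and stable under the action of $M$ in \S\ref{homog}. So $E_n$ is projective, and $(E_*)_M=\tilde C_*$ by \S\ref{homog}(b). Forgetting the labels maps $E_*$ to the bar resolution of $H_R(M(v))$. It therefore suffices to show that $E_*$ is also a resolution of $H_R(M(v))$.

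The augmented complex consists of the compactly supported sections of a complex of sheaves on $M(v)$. So we may check exactness on the stalk at $m$. Its terms are
$$\bigoplus_{(y_0,\dots,y_n)\in\Delta(m)}U_{y_0}\otimes\dots\otimes U_{y_n},$$
where $U_y$ consists of the smooth compactly supported measures on $\{(s,x);\ sx=y\}$. Each face map applies the total mass $\varepsilon$ to one factor. Choose $\sigma_y\in U_y$ of mass $1$. The operator
$$u_0\otimes\dots\otimes u_n\longmapsto\sum_i(-1)^i\varepsilon(u_{i+1})\cdots\varepsilon(u_n)\ u_0\otimes\dots\otimes u_i\otimes\sigma_{y_i}\otimes\dots\otimes\sigma_{y_n}$$
is a homotopy between the identity and a projection onto the span of the tensors $\sigma_{y_0}\otimes\dots\otimes\sigma_{y_n}$. That span is the chain complex of $\Delta(m)$, which is a resolution of $R$.
\end{proof}

\subsection{}\label{category} Fix a finite set $S\subset\sB_M$ and $r>0$. Put $e_x=e_{K_x}$ and $\epsilon_x=e_{M_x}$. Let $\CD$ be the category with set of objects $S$, morphisms
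$$\CD(x,y)=\mathrm{span}_R\{\epsilon_xm\epsilon_y;\ m\in M,\ x\preceq my\}\subset H_R(M),$$
and composition given by convolution. It is graded, with $\epsilon_xm\epsilon_y$ in weight $h(my)-h(x)\ge0$. Since $M$ acts properly on $\sB_M$, only finitely many weights occur below a given bound.

Let $\lambda:\CD\to\Rep_R(M)$ be the functor $x\mapsto H_R(M)\epsilon_x$. If $x\preceq my$ and $y\preceq m'z$, then \S\ref{order}(a) gives $m\bar N_ym^{-1}\subset K_x$ and $m'^{-1}N_ym'\subset K_z$. Hence
\begin{equation}\tag{a}
K_xmK_ym'K_z=K_xmM_ym'K_z,\qquad e_xme_ym'e_z=e_xm\epsilon_ym'e_z.
\end{equation}
So we get a functor $j:\CD\to\Rep_R(G)$ by putting $j(x)=H_Re_x$, and $j(\phi)=e_x\phi e_y$ for $\phi\in\CD(x,y)$.

\begin{lemma}\label{devissage}
The maps $j_*$ and $\bar i'_P\circ\lambda_*$ agree on the part of $\HH_*(\CD)$ of positive weight.
\end{lemma}

\begin{proof}
If $x\preceq my$, then
\begin{equation}\tag{b}
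e_xme_y=e_xm\epsilon_ye_{N_y}=e_xe_{N_{my}}m\epsilon_y.
\end{equation}
By the first equality, the projections $H_Re_x\to H_N\epsilon_x$ form a natural transformation $j\to i'_P\circ\lambda$. It is surjective by Lemma \ref{jacquet}. Let $\Phi$ be its kernel.

Each element of $\Phi(x)$ is killed by right multiplication by $e_{N'}$ for some open compact subgroup $N'$ of $N$. By \S\ref{functors}(b), $\Phi(x)$ is finitely generated, so one $N'$ serves for all of $\Phi(x)$. By (b) and \S\ref{order}(b), the functor $\Phi$ kills all morphisms of large weight.

Let $\CD_+$ be the ideal spanned by the morphisms of positive weight. We have shown that the filtration of $\Phi$ by the subfunctors $\Phi\cdot\CD_+^k$ is finite. Its subquotients have finitely generated values, so by \S\ref{functors}(c) we may apply \S\ref{hoch}(a) to them. Each factors through $\CD/\CD_+$, and the functor $\CD\to\CD/\CD_+$ kills every Hochschild chain of positive weight. Thus $j_*-\bar i'_P\lambda_*=\Phi_*$ vanishes in positive weight.
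\end{proof}

\subsection{Proof of Proposition \ref{ind}} By Lemma \ref{labels}, a class $\xi\in\HH_n(M;v)$ comes from a cycle $\tilde\xi\in\tilde C_n$. Let $S$ be the finite set of its labels. The products $m_0\cdots m_n$ over the supports of its components form a compact subset of $M(v)$. Stabilizers in $M$ of points of $\sY$ are open. So there is a finite set $O\subset\sY$ such that each of these products fixes a point of $O$.

Choose $r$ so large that the groups $M_x$, $x\in S$, fix $O$ pointwise, and that $\tilde\xi$ is invariant under them on both sides in each variable. Then $\tilde\xi$ is a Hochschild cycle of $\CD$ of weight $|v|>0$, and $\lambda_*\tilde\xi=\xi$. By Lemma \ref{devissage}, $\bar i'_P\xi$ is represented by $j(\tilde\xi)$.

Let $(g_0,\dots,g_n)$ be in the support of $j(\tilde\xi)$, and put $g=g_0\cdots g_n$. By \S\ref{category}(a), we have $g\in K_xmK_x$, where $x\in S$, $m$ is one of the products above, and $x\preceq mx$. The same formula gives $g^k\in K_x(mM_x)^kK_x$. If $m$ fixes $o\in O$, then every element of $(mM_x)^k$ translates the line $\BR\times\{o\}$ by $kv$. So $\vec d(x,g^kx)-kv$ is bounded, and $g\in G(v)$. \qed

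\subsection{Proof of Theorem \ref{formula}}\label{mackey} By Theorem \ref{res}, the map $\pr^M_v\bar r_P$ is injective on $\HH_*(G;v)$ and vanishes on the other components. In view of Proposition \ref{ind}, it suffices to show that $\pr_v^M\bar r_P\bar i_P$ is the identity on $\HH_*(M;v)$.

Let $W_M$ be the Weyl group of $M$. By the geometric lemma (see \cite[II.2]{Vi1}), $r_Pi_P$ has a filtration indexed by the minimal representatives $w$ of $W_M\backslash W_0/W_M$. The subquotient for $w=1$ is the identity functor. Up to twists by modulus characters, which preserve Newton components, the subquotient for $w$ is
$$i^M_{M\cap wPw^{-1}}\circ\mathrm{Ad}(w)\circ r^M_{M\cap w^{-1}Pw}.$$
We follow a class with Newton point $v$ through this composite. The Jacquet functor keeps the Newton point $v$, by Theorem \ref{res}(1) for $M$. Conjugation changes it to $wv$, which is dominant for $M$. As $M\cap wPw^{-1}$ is the parabolic subgroup of $M$ attached to $wv$, Proposition \ref{ind} for $M$ shows that we end in $\HH_*(M;wv)$. For $w\ne1$ we have $wv\ne v$, so $\pr_v^M$ kills this term. \qed

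\begin{corollary}\label{clozel}
Let $R=\BC$ and use normalized functors. For any parabolic subgroup $Q$ with Levi factor $M=M_v$, we have $\pr_v=\bar i_{P_v}\circ\pr_v^M\circ\bar r_Q$ on $\HH_*(H_\BC)$ and on $\HC_*(H_\BC)$. Summing over $v$ gives Clozel's formula in all degrees.
\end{corollary}

\begin{proof}
Let $P=P_v$. The normalizing twists cancel in Theorem \ref{formula}. The computation in \S\ref{mackey} applies equally to $r_Qi_P$. So $\pr^M_v\bar r_Q$ and $\pr^M_v\bar r_P$ are both inverse to $\bar i_P:\HH_*(M;v)\to\HH_*(G;v)$, and both vanish on the other components. This proves the formula on $\HH_*$.

The chain map of \S\ref{nistor} commutes with cyclic permutations. Hence the right side vanishes on $\HC_*(G;u)$ for $u\ne v$, and Theorem \ref{res}(2) identifies the Connes exact sequences of $C_*(G;v)$ and $C_*(M;v)$. Multiplication by the homomorphism $m\mapsto h(mx)-h(x)$ is a derivation of $H_\BC(M)$. It acts on $C_*(M;v)$ by $|v|\ne0$. So the periodicity operator vanishes on this component, by Goodwillie's theorem \cite[4.1.10]{Lo}. Thus $\HH_*(G;v)\to\HC_*(G;v)$ is surjective, and the formula passes to $\HC_*$.
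\end{proof}

\section{Freeness of the cocenter}

\subsection{} We return to the coefficient ring $\Zp$.

\begin{theorem}\label{free}
The $\Zp$-module $\bar H$ is free.
\end{theorem}

\begin{corollary}\label{formula0}
For every $R$ and $v$, we have $\pr_v=\bar i_{P_v}\circ\pr_v^{M_v}\circ\bar r_{P_v}$ on $\bar H_R$.
\end{corollary}

\begin{proof}
Both sides commute with extension of scalars, and $\bar H_R=\bar H\otimes R$. They agree on $\bar H_\BC$ by Theorem \ref{formula}, and $\bar H$ embeds in $\bar H_\BC$.
\end{proof}

\subsection{} Fix a prime $l\ne p$ and put $k=\bar{\mathbb F}_l$. Let $\Lambda$ be the group of values, at a uniformizer, of the cocharacters of the maximal split central torus of $G$. Put $\Gamma=G/\Lambda$.

Let $s\in\Gamma$ have order a power of $l$, and let $J$ be its centralizer. Let $J'$ be the union of the open compact subgroups of $J$ of pro-order prime to $l$. It is open and closed in $J$. The cocenter of $H(J)$ is its module of coinvariants under conjugation (cf.\ \cite[Proposition 1.1]{He1}). So $H(J')_J$ is a direct summand of it.

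\begin{lemma}\label{regular}
Every torsion element of $H(J')_J$ is divisible by $l$.
\end{lemma}

\begin{proof}
(i) For a small open pro-$p$ subgroup $U$ of $J$, the algebra $B=H_k(J,U)$ is finite over a finitely generated central subalgebra $Z$.

Indeed, a lift $\dot s\in G$ of $s$ is semisimple because $l\ne p$. As $\Lambda$ contains no nontrivial commutator, $J=Z_G(\dot s)/\Lambda$. Let $G'$ be the group of $F$-points of the connected centralizer of $\dot s$. It is reductive, and it is normal of finite index in $Z_G(\dot s)$. So $W=k[J/U]$ is a finitely generated representation of $G'$. By \cite[Theorem 1.2]{DHKM}, the image of the center of $\Rep_k(G')$ in $\mathrm{End}(W)$ is a finitely generated algebra, over which $W^U$ is finite. The group $J$ acts on this algebra through a finite quotient. Let $Z$ be the ring of invariants. It is central in $\mathrm{End}_J(W)=W^U$, and it has the required properties by Noether's theorem.

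It follows that the irreducible smooth representations $\pi$ of $J$ over $k$ are admissible. The simple $B$-modules are the nonzero $\pi^U$.

(ii) A torsion element $\xi\in H(J')_J$ has trace zero on every such $\pi$.

Here we use Brauer characters, as in \cite{Da3}. The restriction of $\pi$ to an open compact subgroup of pro-order prime to $l$ lifts, uniquely up to isomorphism, to the Witt ring of $k$. By uniqueness, the characters of these lifts agree on intersections and are compatible with conjugation. They glue to a linear form on $H(J')_J$ which lifts the character of $\pi$. This form kills $\xi$, since the Witt ring is torsion-free.

(iii) The image of $\xi$ in $H(J')_J\otimes k$ is zero.

The cocenter of the group algebra over $k$ of a finite group of order prime to $l$ is spanned by idempotents. So, for small $U$, the image of $\xi$ is represented by a linear combination $\beta$ of idempotents of $B$. By (ii), $\beta$ has trace zero on all simple $B$-modules. We conclude by He's separation argument \cite[\S2.2]{He3}, which we recall. In a finite-dimensional $k$-algebra, the classes of the primitive idempotents are dual to the simple modules. So $\beta$ vanishes in the cocenter of $B/\mathfrak m^jB$, for every maximal ideal $\mathfrak m$ of $Z$ and every $j$. Since $B/[B,B]$ is a finite $Z$-module, Krull's intersection theorem gives $\beta\in[B,B]$.
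\end{proof}

\subsection{Proof of Theorem \ref{free}} Let $T$ be the torsion submodule of $\bar H$. We first show that $T\subset l\bar H$, so that $T=lT$. By Theorem \ref{res}(2) it suffices to treat $\bar H(v)$ for central $v$, for every group $G$.

Let $\Gamma_c$ be the set of compact elements of $\Gamma$. For central $v$, the stratum $G(v)$ maps homeomorphically onto an open and closed invariant subset of $\Gamma_c$. So $\bar H(v)$ is a direct summand of $H(\Gamma_c)_\Gamma$.

Each $g\in\Gamma_c$ is uniquely a commuting product $su$, where $s$ has $l$-power order and $u$ has pro-order prime to $l$. Let $U$ be an open compact subgroup of $\Gamma$ and $U'$ an open normal pro-$p$ subgroup of $U$. The map $g\mapsto s$ is continuous on $U$. By Sylow's theorem, the $U$-conjugacy class of $s$ depends only on $gU'$. Therefore $\Gamma_c$ is the disjoint union, over the conjugacy classes of elements $s$, of open subsets isomorphic to $\Gamma\times^J(sJ')$. The groups $\Gamma$ and $J$ are unimodular, so
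$$H(\Gamma_c)_\Gamma\cong\bigoplus_sH(J')_J.$$
Lemma \ref{regular} now gives $T=lT$. As $l\ne p$ was arbitrary, $T$ is divisible.

By the depth decomposition \cite[Appendix]{Da2}, $H$ is a direct sum of two-sided ideals, each contained in $He_{\CI_n}H$ for some $n$. Thus $\bar H$ is a direct sum of submodules, each contained in some $\bar H(G,\CI_n)$. By \cite[Theorem C]{He1}, $\bar H(G,\CI_n)$ is a direct sum of finitely generated $\Zp$-modules, so it has no nonzero divisible submodule. Hence $T=0$. It follows that each $\bar H(G,\CI_n)$ is free. So are its submodules, and so is $\bar H$. \qed

\section{Newton decomposition of $\bar H_R(G,K)$}

\subsection{} We now draw the consequences for levels. The case $v=0$ of the first theorem is \cite[Conjecture 3.15]{Cr}.

\begin{theorem}\label{central}
Every idempotent of the Bernstein center commutes with every $\pr_v$ on $\HH_*(H_\BC)$ and on $\HC_*(H_\BC)$.
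\end{theorem}

\begin{theorem}\label{iff}
For an idempotent $e\in H_\BC$, the following are equivalent.

(1) The image of $eH_\BC e$ in $\bar H_\BC$ has a Newton decomposition.

(2) The map $\HH_*(eH_\BC e)\to\HH_*(H_\BC)$ is injective and its image has a Newton decomposition.

(3) The irreducible representations $\pi$ with $e\pi\ne0$ form a union of Bernstein components.
\end{theorem}

\begin{theorem}\label{integral}
Let $K$ be an open pro-$p$ subgroup. Suppose that every parabolic subgroup $P$, whether or not it contains $A$, has an opposite $\bar P$ such that $K$ is decomposed with respect to $(P,\bar P)$. Then, for every $R$, the module $\bar H_R(G,K)$ has a Newton decomposition with finitely generated components. For $R=\Zp$ the components are free.
\end{theorem}

The hypothesis holds for every $G_{x,r}$ with $r>0$, because a point of $\sB$ and a facet at infinity always lie in a common apartment.

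\subsection{} The existence of the decomposition comes in each case from the following lemma. It is modelled on the use of Clozel's formula in \cite{Da1}. Let $V_M\subset V$ be the subspace of vectors central in $M$. The orthogonal projection of $\nu_M$ to $V_M$ is a homomorphism $\deg_M:M\to V_M$, trivial on compact subgroups. It grades $H_R(M)$ and its homology.

\begin{lemma}\label{formal}
Assume that $R=\BC$ or $n=0$. For each standard $P=MN$, including $P=G$, let $E_M\subset\HH_n(M)$ be a submodule graded by $\deg_M$. Suppose that $\bar r_P(E_G)\subset E_M$ and $\bar i_P(E_M)\subset E_G$. Then $E_G$ has a Newton decomposition. For $R=\BC$ the same holds in cyclic homology.
\end{lemma}

\begin{proof}
Let $\xi\in E_G$. We show by induction on $\dim M$ that $\bar i_P\pr^M_u\bar r_P\xi\in E_G$ for every Newton point $u$ of $M$. The case $M=G$ is the lemma.

Suppose $u$ is not central in $M$. Apply Theorem \ref{C}, or Corollary \ref{clozel}, to $M$ and use transitivity. This rewrites the element as $\bar i_{P'}\pr_u^{M'}\bar r_{P'}\xi$ with $P'\subsetneq P$ standard, so it lies in $E_G$.

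Suppose $u$ is central in $M$. Then $\pr_u^M$ is the projector onto degree $u$, minus the sum of the $\pr^M_{u'}$ over the non-central $u'$ which project to $u$. The first term preserves $E_M$. Only finitely many of the others are nonzero on $\bar r_P\xi$, and they were treated above.
\end{proof}

\subsection{Proof of Theorem \ref{central}} An idempotent $z$ of the Bernstein center corresponds to a set of inertial classes of cuspidal pairs. Let $z_M$ be the idempotent for $M$ corresponding to the preimage of this set, and put $E_M=z_M\HH_n(M)$. The parabolic functors respect inertial support, so the two inclusions of Lemma \ref{formal} hold. The space $E_M$ is stable under unramified twists, so it is graded by $\deg_M$. Hence $z\HH_n(G)$ is stable under $\pr_v$. The same applies to $1-z$, and to cyclic homology. \qed

\subsection{Proof of Theorem \ref{iff}} If (3) holds, then $H_\BC eH_\BC=zH_\BC$ for a central idempotent $z$, and this algebra is Morita equivalent to $eH_\BC e$. So (2) follows from Theorem \ref{central}. Clearly (2) implies (1).

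Assume (1), and let $\pi$ be irreducible with $e\pi=0$. We must show that $e$ kills the whole Bernstein component of $\pi$. We use normalized functors. The trace on $\pi$ of the class of an endomorphism of a projective $\Pi$ is its trace on $\mathrm{Hom}_G(\Pi,\pi)$. So the two adjunctions give
\begin{equation}\tag{a}
\Tr(\bar i_P\xi,\pi)=\Tr(\xi,r_{\bar P}\pi),\qquad\Tr(\bar r_Pf,\tau)=\Tr(f,i_P\tau).
\end{equation}

Choose a standard $P=MN$ which is minimal subject to $r_{\bar P}\pi\ne0$. The composition factors $\tau_1,\dots,\tau_k$ of $r_{\bar P}\pi$ are supercuspidal. Put $\tau=\tau_1$. Then $\tau_j\cong w_j\tau$ with $w_j\in N_G(M)/M$ and $w_1=1$. Let $\Psi$ be the torus of characters of the lattice $\deg_M(M)$. The integer $d=\Tr(e,i_P(\tau\chi))$ is a regular function of $\chi\in\Psi$, so it is constant. We must show that $d=0$.

The set $\Sigma$ of pairs $(w,\psi)\in(N_G(M)/M)\times\Psi$ with $w\tau\cong\tau\psi$ is a finite group acting on $\Psi$ by $\chi\mapsto\psi\cdot w\chi$. The Bernstein center of the component of $\pi$ is $\BC[\Psi]^\Sigma$ \cite{BD}. Take $v\in\deg_M(M)\cap V_+$ with $M_v=M$, and put
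$$\zeta(\chi)=\sum_{(w,\psi)\in\Sigma}\psi(v)\,\chi(w^{-1}v),\qquad f=\zeta e\in eH_\BC e.$$
The representations $i_P(\tau_j\chi)$ and $i_P(\tau\cdot w_j^{-1}\chi)$ have the same composition factors. So by (a),
\begin{equation}\tag{b}
\Tr(\bar r_Pf,\tau_j\chi)=d\sum_{(w,\psi)\in\Sigma}\psi(v)\,\chi(w_jw^{-1}v).
\end{equation}
By Theorem \ref{formula} and (a), both applied to $M$, the character of the supercuspidal $\tau_j$ vanishes on the non-central Newton components. Hence $\Tr(\pr_v^M\bar r_Pf,\tau_j)$ is the coefficient of the monomial $\chi(v)$ in (b). Theorem \ref{formula} and (a) for $G$ now give
$$\Tr(\pr_vf,\pi)=d\sum_j\ \sum_{(w,\psi)\in\Sigma;\ w_jw^{-1}v=v}\psi(v).$$
The left side is zero, because $\pr_vf$ is represented by an element of $eH_\BC e$. The index set on the right is nonempty, and it is unchanged if we replace $v$ by $nv$ with $n\ge1$. The power sums $\sum\psi(v)^n$ of a nonempty finite family of nonzero numbers cannot all vanish. Hence $d=0$. \qed

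\subsection{Proof of Theorem \ref{integral}} The module $\bar H_R(G,K)$ is spanned by the image of $\bar H(G,K)$, so we may take $R=\Zp$. For standard $P=MN$, put
$$E_M=\sum_{K'}\bar H(M,K'_M),$$
where $K'$ runs over the conjugates of $K$ which are decomposed with respect to $(P,\bar P)$. This module is graded by $\deg_M$, and $E_G=\bar H(G,K)$.

The representation $r_P(He_K)$ is the permutation module on $N\backslash G/K$. The opposites of $P$ are conjugate under $N$. So, by hypothesis, each double coset in $P\backslash G/K$ has a representative $g$ such that $K'=gKg^{-1}$ is decomposed with respect to $(P,\bar P)$. Therefore $r_P(He_K)$ is a finite direct sum of modules $H(M)e_{K'_M}$. This gives $\bar r_P(E_G)\subset E_M$.

By Lemma \ref{jacquet}, the projective representation $i_P(H(M)e_{K'_M})\cong H_Ne_{K'_M}$ is a quotient of $He_{K'}\cong He_K$. So it is a direct summand, and $\bar i_P(E_M)\subset E_G$. Lemma \ref{formal} now gives the decomposition.

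Finally, choose $n$ with $\CI_n\subset K$. The $v$-th component lies in $\bar H(G,\CI_n)\cap\bar H(v)$. It is finitely generated by \cite[Theorem C]{He1}, and free by Theorem \ref{free}. \qed

\subsection{}\label{examples} Theorem \ref{iff} also produces levels without a Newton decomposition. The failure over $\BC$ implies failure over $\Zp$.

(a) Let $K$ be a parahoric subgroup which is not an Iwahori subgroup. The trivial representation has a $K$-fixed vector, and the Steinberg representation has none. They lie in the same Bernstein component, so (N1) fails.

(b) Let $G=GL_2(F)$, let $\varpi$ be a uniformizer, and put $K_n=1+\varpi^nM_2(\mathcal O_F)$ for $n\ge1$. Choose $X\in M_2(\mathcal O_F)$ whose reduction has irreducible characteristic polynomial and nonzero trace. Let $K$ be generated by $K_{n+1}$ and $1+\varpi^nX$. For the upper triangular subgroup $B$ we have $K\cap B=K_{n+1}\cap B$. Take a character $\chi$ of $F^\times$ which is trivial on $\det K_{n+1}$ but not on $\det K$. Then $i_B(\chi\circ\det)$ has a nonzero $K$-fixed vector, and its subrepresentation $\chi\circ\det$ has none. So (N1) fails for $K\subset K_n$, however large $n$ is.

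\section{Generators at Moy--Prasad levels}

\subsection{} Let $\fka\subset\sA$ be the fixed alcove, and let $b\in\fka$ lie over its barycenter in the reduced building. Put $\CI=G_{b,0}$ and $\CI_k=G_{b,k}$. For $x\in\bar\fka$ and $r>0$, the group $G_{x,r}$ is normal in $\CI$.

\begin{theorem}\label{deep}
There exist $r_0>0$ and open compact subsets $Y_v\subset G(v)$ with the following property. If $K=G_{x,r}$ with $x\in\bar\fka$ and $r\ge r_0$, then for every $R$ the module $\bar H_R(G,K)\cap\bar H_R(v)$ is spanned by the characteristic functions of the double cosets $KgK\subset Y_v$.
\end{theorem}

The proof is independent of Sections 2--5. It follows the reduction on length in \cite[\S4]{He1}. The multiplication formula used there is not available at our levels, so we conjugate by translations instead of simple reflections.

\subsection{} Let $\tilde W$ be the Iwahori--Weyl group. The length $\ell(w)$ is the number of walls separating $b$ from $wb$. Let $\bar w\in W_0$ be the linear part of $w$, and put $\mu_w=wb-b$.

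Choose a finite $W_0$-stable set $\CT\subset X_*(A)$ consisting of one nonzero vector on each ray through a conjugate of a fundamental coweight. For $\lambda\in\CT$, let $t_\lambda\in A(F)$ be central in $M_\lambda$ and translate $\sA$ by $\lambda$. Fix a constant $C$, large in terms of $G$ and $\CT$, and put
$$\CT(w)=\{\lambda\in\CT;\ a(\mu_w)>C\text{ for every root $a$ with }a(\lambda)>0\}.$$
Call $w$ \emph{terminal} if $\bar w$ fixes every element of $\CT(w)$.

\begin{lemma}\label{reduce}
Let $K=G_{x,r}$ with $x\in\bar\fka$ and $r>0$. Then $\bar H_R(G,K)$ is spanned by the elements $e_Kge_K$ with $g\in\CI\dot w\CI$ and $w$ terminal.
\end{lemma}

\begin{proof}
Put $e=e_K$. Suppose that $\lambda\in\CT(w)$ and $\bar w\lambda\ne\lambda$. Write $t=t_\lambda$ and $\dot w=t\dot w'$. The broken line through $b$, $b+\lambda$ and $wb$ crosses no wall twice, so $\ell(w)=\ell(t)+\ell(w')$.

The distinct conjugate vectors $\lambda$ and $\bar w\lambda$ lie in no common closed chamber. So there is a root $a$ with $a(\lambda)>0>a(\bar w\lambda)$. Consider the broken line through
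$$b,\qquad w'b=b+\mu_w-\lambda,\qquad w'tb=w'b+\bar w\lambda.$$
Its second segment crosses a wall parallel to $\ker a$. Since $C$ is large, the first segment crosses the same wall. Thus $\ell(w't)<\ell(w)$, and $\CI\dot w'\CI t\CI$ is a union of double cosets of length less than $\ell(w)$.

Decompose $tKt^{-1}=G_{x+\lambda,r}$ with respect to $(P_\lambda,\bar P_\lambda)$. Its factors in $\bar N_\lambda$ and $M_\lambda$ lie in $K$. Its factor in $N_\lambda$ lies in $G_{wx,r}=\dot wK\dot w^{-1}$, again because $C$ is large. So $e\dot we=ete\dot w'e$. For $i,i'\in\CI$ we obtain
$$e\,i\dot wi'e=(e\,it\,e)(e\,\dot w'i'e)\equiv(e\,\dot w'i'e)(e\,it\,e)\pmod{[H_R,H_R]}.$$
The last element is supported in $\CI\dot w'\CI t\CI$. The lemma follows by induction on length.
\end{proof}

\subsection{Proof of Theorem \ref{deep}} Let $w$ be terminal, and choose simple roots for which $\mu_w$ is dominant. Then $\CT(w)$ corresponds to the simple roots $a$ with $a(\mu_w)>C$. Let $P=MN$ be the intersection of the $P_\lambda$ for $\lambda\in\CT(w)$. Since $w$ is terminal, $\dot w\in M$. The roots of $N$ exceed $C$ on $\mu_w$, and the roots of $M$ are bounded on $\mu_w$ independently of $w$. Put $\Xi_w=\CI_M\dot w\CI_M$. There are finitely many possibilities for $P$, and for each of them:

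(a) The sets $\Xi_w$ fall into finitely many classes under translation by the center of $M$.

(b) Let $U$ be $K$ or $\CI$, and let $m\in\Xi_w$. Then $mU_{\bar N}m^{-1}\subset U_{\bar N}$ and $m^{-1}U_Nm\subset U_N$. Moreover $m(\CI_k\cap\bar N)m^{-1}\subset\CI_{k+1}$ for all $k\ge0$.

We deduce the following by a familiar contraction argument; compare \cite[\S2]{He2}.

(c) Let $U$ and $m$ be as in (b), and let $u\in\CI_N$. Every $g\in UmuU$ is $U$-conjugate to an element of $U_MmU_M\CI_N$.

Indeed, $u$ normalizes $U$, so (b) gives $UmuU=U_{\bar N}U_MmU_MU_Nu$. It also shows that $g$ maps the compact set $UP/P$ into itself. Give $\CI P/P$ the $\CI$-invariant ultrametric whose balls of radius $2^{-k}$ are the orbits of $\CI_k$. By (b), $m$ contracts distances by a factor of at least $2$, and so does $g$. Hence $g$ has a fixed point in $UP/P$. So it is $U$-conjugate to an element of $P\cap UmuU=U_MmU_MU_Nu$. This proves (c).

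Now let $g\in\CI\dot w\CI$. By (c) for $U=\CI$, the double coset $KgK$ is conjugate to some $KmuK$ with $m\in\Xi_w$ and $u\in\CI_N$. By (c) for $U=K$ and Lemma \ref{strata}(1), every value of $\nu$ on $KgK$ is $W_0$-conjugate to a value of $\nu_M$ on $K_MmK_M$.

The map $\nu_M$ is locally constant, and $\nu_M(zm)=\nu_M(z)+\nu_M(m)$ for central $z$. So by (a) there is $r_0$, independent of $w$, $m$ and $x$, such that $\nu_M$ is constant on $K_MmK_M$ when $r\ge r_0$. For such $r$, the double coset $KgK$ lies in a single Newton stratum.

Also by (a), $\nu_M(m)-\mu_w$ is bounded for $m\in\Xi_w$, independently of $w$. Hence $G(v)$ meets $\CI\dot w\CI$ for only finitely many terminal $w$, and
$$Y_v=G(v)\cap\bigcup_{w\text{ terminal}}\CI\dot w\CI$$
is open and compact. Each generator in Lemma \ref{reduce} is supported in a single $Y_v$, and the theorem follows. \qed

\subsection{}\label{notN2} We end by showing that (N2) cannot be added to the equivalent conditions of Theorem \ref{A}. Let $G=SL_2(\mathbb Q_{11})$ and $K_0=SL_2(\mathbb Z_{11})$. Let $K_1$ be the first congruence subgroup of $K_0$, and put $K=\langle a\rangle K_1$, where $a\in K_0$ has order $3$.

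A nontrivial irreducible character of $SL_2(\mathbb F_{11})$ has degree at least $5$, and has absolute value at most $2$ at $a$. So every irreducible representation of $K_0/K_1$ has a nonzero $a$-fixed vector. Thus $e_K$ and $e_{K_1}$ generate the same two-sided ideal of $H_\BC$. It follows that $\bar H_\BC(G,K)=\bar H_\BC(G,K_1)$, which has a Newton decomposition by Theorem \ref{integral}.

The element $a$ fixes exactly one vertex of the tree, the one fixed by $K_0$. If $KgK\subset G(0)$, then $g$, $a$ and $ga$ each fix a vertex. By \cite[I.6.5]{Se} they have a common fixed vertex, so $g\in K_0$. Let $K_0'\supset K_1$ be the stabilizer of a neighbouring vertex, and let $a'\in K_0'$ have order $3$. No conjugate of $a'$ lies in $K_0$. So the orbital integral at $a'$ vanishes on all $K$-biinvariant functions supported in $G(0)$. It does not vanish on $e_{K_0'}$, whose class lies in $\bar H_\BC(G,K)\cap\bar H_\BC(0)$.

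\end{document}
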